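\documentclass{amsart}
\usepackage{mathrsfs,amsthm,amssymb}

\newcommand{\COMPACT}{\mathscr{K}}
\newcommand{\STREAMS}{\mathscr{S}}
\newcommand{\SPACES}{\mathscr{T}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introembed}{Theorem \ref{thm:embedding}}
\newtheorem*{introclosed}{Theorem \ref{thm:closed}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title{Mapping streams, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of Krishnan's theorem that compactly flowing streams form a Cartesian closed category.
A continuous function of two variables is a stream map as soon as it is one in each variable, so point evaluations determine the circulation of a mapping stream.
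We also shorten the proof of the accompanying embedding theorem for compact partially ordered spaces.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Directed topology studies spaces, such as the state spaces of concurrent programs, on which time has a direction \cite{fgr,grandis}.
The \textit{streams} of Krishnan \cite{krishnan} record that direction by a preorder on each open subset.
Their homotopy theory, developed in \cite{cubical,kn}, needs the maps between two streams to form a stream in turn.
The main theorem of \cite{krishnan} supplies such mapping streams for the category $\STREAMS'$ of \textit{compactly flowing} streams.

We know of two earlier approaches.
The original proof \cite[Theorem 5.12]{krishnan} uses the Adjoint Functor Theorem.
It develops pushforwards, pullbacks, and cosheafifications, presents each object as a colimit of compact Hausdorff streams, computes the circulation of a product on open rectangles, and then checks that products preserve final structures.
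Goubault-Larrecq \cite{gl} identifies the exponentiable streams as the core-compact ones.
He then obtains Cartesian closed categories of streams by extending a construction of Escard\'o, Lawson, and Simpson \cite{els} from spaces to topological constructs.

Our proof instead imitates the proof for preordered sets, where a function of two variables is monotone if it is monotone in each.
The same holds for continuous functions of streams, by the three-line Lemma \ref{lem:diagonal}.
The exponential law for streams is then a restriction of the exponential law for spaces.

\begin{introclosed}
The category $\STREAMS'$ is Cartesian closed.
The exponential $Z^Y$ is the compactly generated space of stream maps $Y\to Z$, with the circulation induced by the evaluations $\ev_y:Z^Y\to Z$ at the points $y\in Y$.
\end{introclosed}

The argument needs no colimits of streams, no precirculations, no adjoint functor theorem, and no preliminary exponential law for compact or core-compact streams.
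It uses one construction, the circulation generated by a family of maps, and three textbook facts about compactly generated spaces.
We assume no result about streams.

The ingredients have precedents.
Moving one coordinate at a time is the device by which \cite[Proposition 5.11]{krishnan} computes products.
Generating a structure from compact test objects is standard for spaces \cite{vogt,els} and is used for streams in \cite{krishnan,gl}.
The pairing of separate morphisms with pointwise function objects is familiar from the topology of pointwise convergence \cite[\S7.1]{borceux}.
Our contribution is to combine these ideas so that the rest of the machinery becomes unnecessary; we claim no priority for the individual lemmas.

We also reprove the other principal result of \cite{krishnan}, its Theorem 4.7.
Here $\STREAMS$ is the category of all streams, and $\COMPACT$ is a category of compact partially ordered spaces recalled in \S\ref{sec:order}.

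\begin{introembed}
Each $\COMPACT$-object underlies exactly one stream, and this assignment defines a full and concrete embedding $\COMPACT\hookrightarrow\STREAMS$.
A compact Hausdorff stream lies in the image if its underlying preordered space is locally convex and has closed bounded intervals.
\end{introembed}

We set up streams in \S\ref{sec:streams}, prove the embedding theorem in \S\ref{sec:order}, and prove the main theorem in \S\ref{sec:flowing}.
A reader interested only in Cartesian closure can skip \S\ref{sec:order}.
We close with a question in \S\ref{sec:future}.

\section{Streams}\label{sec:streams}

We recall the definitions of \cite{krishnan} in \S\ref{subsec:definitions} and give our one construction in \S\ref{subsec:generated}.

\subsection{Definitions and conventions}\label{subsec:definitions}

We regard a preorder as a set of pairs.
The preorder \textit{generated} by some pairs in a set is the smallest preorder on that set containing them.
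A function between preordered sets is monotone if it respects a generating set of pairs.
We write $\bigvee$ for the preorder generated by a union of preorders.

\begin{defn}
A \textit{circulation} on a space $X$ consists of a preorder $\leqslant_U$ on each open $U\subset X$, subject to the condition
\begin{equation}\label{eqn:cosheaf}
\leqslant_{\bigcup\mathcal{O}}\;=\;\bigvee_{U\in\mathcal{O}}\leqslant_U
\end{equation}
for all families $\mathcal{O}$ of open sets.
A \textit{stream} is a space with a circulation, and $(X,\leqslant_X)$ is said to \textit{underlie} the stream $X$.
A continuous function $f:X\to Y$ between streams is a \textit{stream map} if $x\leqslant_{f^{-1}V}x'$ implies $f(x)\leqslant_Vf(x')$ for all open $V\subset Y$.
Streams and stream maps form a category $\STREAMS$.
\end{defn}

Taking $\mathcal{O}=\{U,V\}$ in (\ref{eqn:cosheaf}) shows that ${\leqslant_U}\subset{\leqslant_V}$ when $U\subset V$.
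Hence, for a stream map $f$ and open sets $U,V$,
\begin{equation}\label{eqn:map}
x\leqslant_Ux'\ \text{ and }\ f(U)\subset V\quad\Longrightarrow\quad f(x)\leqslant_Vf(x').
\end{equation}
Constant functions are stream maps.
An open subset of a stream is a stream under the restricted circulation, and its inclusion is a stream map.

\subsection{Generated circulations}\label{subsec:generated}

Let $X$ be a space, and let $\mathcal{P}$ be a class of continuous functions from streams to $X$.
For each open $U\subset X$, let $\leqslant_U$ be the preorder on $U$ generated by the pairs
\begin{equation}\label{eqn:generators}
(p(s),p(t)),\qquad p\in\mathcal{P},\quad s\leqslant_{p^{-1}U}t.
\end{equation}
We say that $\mathcal{P}$ \textit{generates} $\leqslant$.

\begin{lem}\label{lem:generated}
These preorders form a circulation on $X$ for which each $p\in\mathcal{P}$ is a stream map.
A continuous function $f$ from $X$ to a stream is a stream map if and only if $fp$ is a stream map for each $p\in\mathcal{P}$.
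\end{lem}
\begin{proof}
If $U=\bigcup\mathcal{O}$, then the preorders $\leqslant_{p^{-1}V}$ for $V\in\mathcal{O}$ generate $\leqslant_{p^{-1}U}$.
Both sides of (\ref{eqn:cosheaf}) are therefore generated by the pairs $(p(s),p(t))$ with $p\in\mathcal{P}$, $V\in\mathcal{O}$, and $s\leqslant_{p^{-1}V}t$.
Each $p$ is a stream map by construction.
Finally, $f$ is a stream map exactly when it sends the generators (\ref{eqn:generators}) of $\leqslant_{f^{-1}W}$ into $\leqslant_W$ for all open $W$, and this says that each $fp$ is a stream map.
\end{proof}

\begin{defn}\label{defn:substream}
A subspace $A$ of a stream $X$ becomes a \textit{substream} when given the circulation generated by the corestrictions to $A$ of all stream maps into $X$ with image in $A$.
We write $\leqslant_{\restriction A}$ for the preorder that this circulation assigns to $A$ itself.
\end{defn}

By Lemma \ref{lem:generated}, all of these corestrictions are stream maps, and so is the inclusion $A\hookrightarrow X$.
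In particular, $A$ carries the largest circulation making the inclusion a stream map.
This agrees with the definition in \cite{krishnan}.
That definition, unwound, takes the join of all circulations $\leqslant'$ on $A$ such that ${\leqslant'_U}\subset{\leqslant_V}$ whenever an open subset $U$ of $A$ lies in an open subset $V$ of $X$.
By (\ref{eqn:map}), these are exactly the circulations making the inclusion a stream map.

\section{Streams from partial orders}\label{sec:order}

A \textit{bounded interval} of a preordered space $(X,\preceq)$ is a set $[a,b]=\{x\mid a\preceq x\preceq b\}$.
A subset $C$ is \textit{convex} if $[a,b]\subset C$ for all $a,b\in C$, and $X$ is \textit{locally convex} if its open convex subsets form a basis.
The objects of $\COMPACT$ are the locally convex, compact Hausdorff partially ordered spaces in which every non-empty bounded interval is closed and connected.
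Its morphisms are the continuous monotone functions.

We use the circulation of \cite[Lemma 4.4]{krishnan}.
In place of the induction there, we observe that an increasing sequence can enter a convex set only once.

\begin{lem}\label{lem:existence}
Let $(X,\preceq)$ be a $\COMPACT$-object.
For open $U\subset X$, let $\leqslant_U$ be generated by the pairs $a\preceq b$ with $[a,b]\subset U$.
Then $\leqslant$ is a circulation, and ${\leqslant_X}={\preceq}$.
\end{lem}
\begin{proof}
Clearly ${\leqslant_X}={\preceq}$, and $\leqslant_U$ grows with $U$.
Fix a family $\mathcal{O}$ of open sets and a pair $a\preceq b$ with $[a,b]\subset\bigcup\mathcal{O}$.
Let $R$ be the set of $x\in[a,b]$ such that $(a,x)$ belongs to $\bigvee_{U\in\mathcal{O}}\leqslant_U$.
Then $a\in R$, and we must show $b\in R$.

Cover the compact set $[a,b]$ by a finite family $\mathcal{F}$ of open convex sets, each inside a member of $\mathcal{O}$.
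By convexity,
\begin{equation}\label{eqn:reach}
C\in\mathcal{F}\ \text{ and }\ c\in R\cap C\quad\Longrightarrow\quad C\cap[c,b]\subset R.
\end{equation}

Some $c\in R$ lies in every member of $\mathcal{F}$ that meets $R\cap[c,b]$.
Otherwise there would be infinite sequences $c_0\preceq c_1\preceq\cdots$ in $R$ and $C_0,C_1,\ldots$ in $\mathcal{F}$ with $c_n\notin C_n$ and $c_{n+1}\in C_n$.
Then $C_m=C_n$ for some $m<n$, and $c_{m+1}\preceq c_n\preceq c_{n+1}$ would contradict the convexity of $C_n$.

For this $c$, each set $C\cap[c,b]$ with $C\in\mathcal{F}$ either misses $R$ or, by (\ref{eqn:reach}), lies in $R$.
Thus $R\cap[c,b]$ is open and closed in the connected space $[c,b]$.
It contains $c$, and hence $b$.
\end{proof}

\begin{lem}\label{lem:monotone}
Let $X$ be the stream of Lemma \ref{lem:existence}, and let $W$ be any stream.
Every continuous monotone function $f:(W,\leqslant_W)\to(X,\preceq)$ is a stream map.
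\end{lem}
\begin{proof}
For open $U\subset X$, the preorder $\leqslant_{f^{-1}U}$ is generated by the pairs $w\leqslant_{f^{-1}C}w'$ with $C\subset U$ open and convex.
Such a pair satisfies $f(w)\preceq f(w')$ and $[f(w),f(w')]\subset C\subset U$.
\end{proof}

The remaining step uses covers by two open sets, as do \cite[Lemmas 3.10 and 4.1]{krishnan}.

\begin{thm}\label{thm:embedding}
Each $\COMPACT$-object underlies exactly one stream, and this assignment defines a full and concrete embedding $\COMPACT\hookrightarrow\STREAMS$.
A compact Hausdorff stream lies in the image if its underlying preordered space is locally convex and has closed bounded intervals.
\end{thm}
\begin{proof}
Let $(X,\leqslant')$ be any stream, with underlying preorder $\preceq$.
If $a\preceq b$ and two open sets $U,V$ cover $X$, then (\ref{eqn:cosheaf}) gives a finite chain from $a$ to $b$ with each step in $\leqslant'_U$ or $\leqslant'_V$.
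The chain is $\preceq$-increasing, so it stays in $[a,b]$.

Suppose $(X,\preceq)$ is a $\COMPACT$-object, and let $\leqslant$ be as in Lemma \ref{lem:existence}.
Lemma \ref{lem:monotone}, applied to the identity, gives ${\leqslant'_U}\subset{\leqslant_U}$.
Conversely, if $a\preceq b$ and $[a,b]\subset U$, take $V=X\setminus[a,b]$.
No step of the chain lies in $V$, so $a\leqslant'_Ub$.
Hence $\leqslant$ is the only circulation that $(X,\preceq)$ underlies.
Stream maps are monotone on underlying preordered spaces, and Lemma \ref{lem:monotone} gives the converse for $\COMPACT$-objects.
We thus have a full and concrete embedding.

Now suppose $(X,\leqslant')$ satisfies the hypotheses of the last assertion.
By uniqueness, it suffices to show that $(X,\preceq)$ is a $\COMPACT$-object.
If $x\preceq y\preceq x$, then every open convex neighborhood of $x$ contains $y$, so $x=y$.
Suppose $[a,b]$ is a disjoint union of closed sets $A\ni a$ and $B\ni z$.
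Take a chain from $a$ to $z$ for the cover $U=X\setminus A$, $V=X\setminus B$.
It stays in $[a,z]\subset A\cup B$, so some step goes from $A$ to $B$.
That step lies in neither $U$ nor $V$, a contradiction.
\end{proof}

\section{Compactly flowing streams}\label{sec:flowing}

We construct induced circulations in \S\ref{subsec:induced} and prove the exponential law in \S\ref{subsec:exponential}.

As in \cite{krishnan}, \textit{compactly generated} spaces are weak Hausdorff k-spaces, and $\SPACES'$ denotes their category.
We use three standard facts; see \cite[\S2]{mccord} and \cite[Appendix A]{schwede}.
\begin{enumerate}
\item[(T1)] Compact Hausdorff spaces are compactly generated, and their continuous images in compactly generated spaces are compact Hausdorff.
\item[(T2)] The category $\SPACES'$ has finite products, carried by the products of underlying sets.
For $Y,Z$ in $\SPACES'$, the continuous functions $Y\to Z$ form a compactly generated space $C(Y,Z)$ under the k-ified compact-open topology.
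A function $f:X\times Y\to Z$ on a $\SPACES'$-product is continuous if and only if $x\mapsto f(x,-)$ defines a continuous function $X\to C(Y,Z)$.
\item[(T3)] A subset $A$ of a compactly generated space $X$ is compactly generated under the k-ified subspace topology.
A function from a compactly generated space to $A$ is continuous for this topology if and only if it is continuous as a function to $X$.
\end{enumerate}

\subsection{Induced circulations}\label{subsec:induced}

The following is \cite[Definition 5.1]{krishnan}.

\begin{defn}
A stream $X$ is \textit{compactly flowing} if its space is compactly generated and, for each open $U\subset X$,
\begin{equation}\label{eqn:flowing}
\leqslant_U\;=\;\bigvee_L\leqslant_{\restriction L},
\end{equation}
where $L$ ranges over the compact Hausdorff subspaces of $U$.
These streams form the full subcategory $\STREAMS'\subset\STREAMS$.
\end{defn}

Call a stream map from a compact Hausdorff stream to $X$ a \textit{probe} of $X$.

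\begin{lem}\label{lem:probes}
A continuous function $f$ from a compactly flowing stream $X$ to a stream $Y$ is a stream map if $fp$ is a stream map for every probe $p$ of $X$.
\end{lem}
\begin{proof}
For open $W\subset Y$, the preorder $\leqslant_{f^{-1}W}$ is generated by the pairs $x\leqslant_{\restriction L}x'$ with $L\subset f^{-1}W$ compact Hausdorff.
The inclusion of the substream $L$ is a probe, so $f$ restricts to a stream map $L\to Y$ with image in $W$.
Hence $f(x)\leqslant_Wf(x')$.
\end{proof}

\begin{lem}\label{lem:flowing}
A stream $X$ is compactly flowing if its space is compactly generated and its circulation is generated by functions $p:K\to X$ from compact Hausdorff streams.
\end{lem}
\begin{proof}
The right side of (\ref{eqn:flowing}) lies in the left because inclusions of substreams are stream maps.
Conversely, each $K$ is regular, so $p^{-1}U$ is the union of the open sets $V\subset K$ with $\overline{V}\subset p^{-1}U$.
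By (\ref{eqn:cosheaf}) and (\ref{eqn:generators}), the pairs $(p(s),p(t))$ with $s\leqslant_Vt$, for such $p$ and $V$, generate $\leqslant_U$.
The subspace $L=p(\overline{V})$ of $U$ is compact Hausdorff by (T1).
The restriction of $p$ to $V$ is a stream map with image in $L$, so $p(s)\leqslant_{\restriction L}p(t)$ by Definition \ref{defn:substream}.
\end{proof}

\begin{prop}\label{prop:induced}
Consider a compactly generated space $X$ and a family of continuous functions $f_i:X\to Y_i$ to streams.
There is a circulation making $X$ compactly flowing and each $f_i$ a stream map, with the following property.
A continuous function $g:W\to X$ from a compactly flowing stream is a stream map if and only if each $f_ig$ is a stream map.
\end{prop}
\begin{proof}
Let $\mathcal{P}$ consist of the continuous functions $p$ from compact Hausdorff streams to $X$ such that every $f_ip$ is a stream map.
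Give $X$ the circulation generated by $\mathcal{P}$.
Then $X$ is compactly flowing by Lemma \ref{lem:flowing}, and each $f_i$ is a stream map by Lemma \ref{lem:generated}.
If every $f_ig$ is a stream map, then $gp\in\mathcal{P}$ for each probe $p$ of $W$.
Thus each $gp$ is a stream map, and so is $g$ by Lemma \ref{lem:probes}.
\end{proof}

We say that the $f_i$ \textit{induce} this circulation.
In particular, $\STREAMS'$ has finite products: they are the $\SPACES'$-products, with the circulations induced by the projections.

\subsection{The exponential law}\label{subsec:exponential}

The next lemma is the heart of the proof.
It holds for arbitrary streams.

\begin{lem}\label{lem:diagonal}
Let $K,Z$ be streams, and let $h:K\times K\to Z$ be continuous for the ordinary product topology.
If $h(s,-)$ and $h(-,s)$ are stream maps for all $s\in K$, then $d(s)=h(s,s)$ defines a stream map $d:K\to Z$.
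\end{lem}
\begin{proof}
Let $W\subset Z$ be open.
By continuity, $d^{-1}W$ is the union of the open sets $U\subset K$ with $h(U\times U)\subset W$.
By (\ref{eqn:cosheaf}), it suffices to consider $s\leqslant_Ut$ for such a $U$.
Applying (\ref{eqn:map}) to $h(-,s)$ and then to $h(t,-)$ gives
\[
h(s,s)\leqslant_Wh(t,s)\leqslant_Wh(t,t).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:closed}
The category $\STREAMS'$ is Cartesian closed.
The exponential $Z^Y$ is the compactly generated space of stream maps $Y\to Z$, with the circulation induced by the evaluations $\ev_y:Z^Y\to Z$ at the points $y\in Y$.
\end{thm}
\begin{proof}
Let $X,Y,Z$ be compactly flowing.
Topologize the set $Z^Y\subset C(Y,Z)$ of stream maps as in (T3).
The evaluations are continuous by (T2), so Proposition \ref{prop:induced} makes $Z^Y$ a compactly flowing stream.
We claim that the following are equivalent for a function $f:X\times Y\to Z$ on the $\STREAMS'$-product.
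\begin{enumerate}
\item[(a)] The function $f$ is a stream map.
\item[(b)] The function $f$ is continuous, and all $f(x,-)$ and $f(-,y)$ are stream maps.
\item[(c)] The rule $\hat{f}(x)=f(x,-)$ defines a stream map $\hat{f}:X\to Z^Y$.
\end{enumerate}

Assume (a).
The functions $y\mapsto(x,y)$ and $x\mapsto(x,y)$ are stream maps because their components are constants and identities.
Composing them with $f$ gives (b).

Assume (b), and let $(p,q):K\to X\times Y$ be a probe, so that $p$ and $q$ are stream maps.
The ordinary product $K\times K$ is compact Hausdorff and hence an object of $\SPACES'$.
Thus $(s,t)\mapsto(p(s),q(t))$ is a continuous function into the $\SPACES'$-product $X\times Y$.
Therefore
\[
h(s,t)=f(p(s),q(t))
\]
is continuous, and in each variable it is a composite of stream maps.
Its diagonal $f\circ(p,q)$ is a stream map by Lemma \ref{lem:diagonal}.
Lemma \ref{lem:probes} gives (a).

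By (T2) and (T3), $\hat{f}$ is a continuous function into $Z^Y$ exactly when $f$ is continuous and each $f(x,-)$ is a stream map.
By Proposition \ref{prop:induced}, it is then a stream map exactly when each $\ev_y\circ\hat{f}=f(-,y)$ is a stream map.
Hence (b) and (c) are equivalent.

Currying of functions therefore restricts to a bijection
\[
\STREAMS'(X\times Y,Z)\cong\STREAMS'(X,Z^Y),
\]
which is natural in $X$ because currying is.
So $Z^Y$ is an exponential.
\end{proof}

The first example below recovers the remaining convenience of $\STREAMS'$ established in \cite{krishnan}.
The second guards against a misreading of the theorem.

\begin{eg}[Limits and colimits]
Proposition \ref{prop:induced} says that the forgetful functor $\STREAMS'\to\SPACES'$ is topological, which is \cite[Proposition 5.8]{krishnan}.
The limit of a diagram $(Y_i)$ in $\STREAMS'$ is its $\SPACES'$-limit, with the circulation induced by the projections.
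The colimit is its $\SPACES'$-colimit, with the circulation generated by the composites $g_ip$ of the coprojections $g_i$ with the probes $p$ of $Y_i$.
Indeed, this stream is compactly flowing by Lemma \ref{lem:flowing}, the $g_i$ are stream maps by Lemma \ref{lem:probes}, and the universal property follows from Lemma \ref{lem:generated}.
\end{eg}

\begin{eg}[The underlying preorder need not be pointwise]
Give $[0,1]$ the circulation of Lemma \ref{lem:existence}, and give the circle $S$ the circulation generated by the map $[0,1]\to S$ identifying endpoints.
Then $\leqslant_S$ relates all pairs of points, so the identity of $S$ lies pointwise below every constant map.
However, degree partitions $S^S$ into open sets.
By (\ref{eqn:cosheaf}), maps of different degrees are unrelated in $S^S$.
\end{eg}

\section{Further directions}\label{sec:future}

Our argument reduces a stream map on $X\times Y$ to its restrictions along the slices $X\times\{y\}$ and $\{x\}\times Y$.
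In a fibre product $X\times_BY$, fixing one coordinate also fixes the point of $B$, so the slices cannot detect motion in the base.
It would be interesting to find a substitute for Lemma \ref{lem:diagonal} that gives an equally direct construction of fibrewise mapping streams, when they exist.

\end{document}
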